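# A short proof of the classification of noncommutative quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Bergh classified three-dimensional cubic Artin–Schelter regular $\mathbb Z$-algebras by $2\times2\times2\times2$ tensors and, equivalently, by geometric data: $\mathbb P^1\times\mathbb P^1$ or a curve of genus one, with three line bundles. We give a short, self-contained proof over any field. Regularity follows from an elementary induction on relations of the form $xq+yuv$, and the converse from a growth estimate. Neither step uses the curve, a Gröbner basis, or the Artin–Tate–Van den Bergh theory of twisted homogeneous coordinate rings.

## 1. The theorem

Let $k$ be a field with algebraic closure $\bar k$. Tensor products of vector spaces and of line bundles are written by juxtaposition.

**Quadrics.** A connected $\mathbb Z$-algebra is a $k$-algebra $A=\bigoplus_{i\le j}A_{ij}$ with matrix-like multiplication $A_{ij}A_{jl}\subset A_{il}$, finite-dimensional components, and $A_{ii}=ke_i$ for local units $e_i$. Put $P_i=e_iA$, and let $S_i$ be its simple quotient. We call $A$ a *quadric*, or a three-dimensional cubic regular $\mathbb Z$-algebra, if every $S_i$ has a minimal resolution

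$$0\to P_{i+4}\to P_{i+3}^2\to P_{i+1}^2\to P_i\to S_i\to0 \tag{1}$$

and the *Gorenstein condition* $\sum_{i,n}\dim\operatorname{Ext}^n(S_i,P_j)=1$ holds for every $j$. The polynomial growth required in [V] is automatic, because (1) gives

$$\dim A_{i,i+m}=\lfloor (m+2)^2/4\rfloor\qquad(m\ge0). \tag{2}$$

**Quintuples.** A *quintuple* consists of two-dimensional spaces $V_0,\dots,V_3$ and a line $kw\subset V_0V_1V_2V_3$. Put $V_{i+4}=V_i$. The quintuple is *geometric* if, over $\bar k$, the contraction of $w$ with $\phi\otimes\psi$ is nonzero for all $i$ and all nonzero $\phi\in V_i^*$, $\psi\in V_{i+1}^*$.

Let $w_i\in V_iV_{i+1}V_{i+2}V_{i+3}$ be the cyclic rotation of $w$. Let $R_i\subset V_iV_{i+1}V_{i+2}$ be the space of contractions of $w_i$ in its last factor. Define
$$A(w)=T/(R_i)_{i\in\mathbb Z},\qquad T_{ij}=V_i\cdots V_{j-1}.$$

**Quadruples.** A *quadruple* $U=(C,L_0,L_1,L_2)$ is a $k$-scheme with three line bundles. It is *linear* if it is isomorphic to $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,0),\mathcal O(0,1),\mathcal O(1,0))$. It is *admissible* if:

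- **(a)** the global sections of $(L_0,L_1)$, and those of $(L_1,L_2)$, embed $C$ as a divisor of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$;
- **(b)** $\deg L_0|_E=\deg L_2|_E$ for every irreducible component $E$ of $C$;
- **(c)** $L_0\not\cong L_2$.

The curve may be reducible or nonreduced.

Given a quintuple, put $\mathbb P_i=\operatorname{Proj}\operatorname{Sym}V_i$. Let $U(w)$ be the zero scheme of $R_0$ in $\mathbb P_0\times\mathbb P_1\times\mathbb P_2$, together with the three pullbacks of $\mathcal O(1)$.

> **Theorem** (Van den Bergh [V, Proposition 1.2 and Theorem 5.5.10]).
>
> 1. The functor $w\mapsto A(w)$ is an equivalence from geometric quintuples to quadrics.
> 2. The functor $w\mapsto U(w)$ is an equivalence from geometric quintuples to quadruples that are linear or admissible.
> 3. Given such a quadruple, define $L_i$ for all $i\in\mathbb Z$ by $L_iL_{i+3}\cong L_{i+1}L_{i+2}$. The corresponding quadric has generators $H^0(L_i)$ and relations
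> $$\ker\big(H^0(L_i)H^0(L_{i+1})H^0(L_{i+2})\to H^0(L_iL_{i+1}L_{i+2})\big).$$
> In the linear case it is $\bigoplus_{i\le j}H^0(L_i\cdots L_{j-1})$.

Two conventions, left implicit in [V], are needed for this statement.

First, morphisms are isomorphisms, taken up to rescaling of the individual $A_{i,i+1}$, $V_i$ or $L_i$. The rescaling groups $(k^\times)^{\mathbb Z}$, $(k^\times)^4$ and $(k^\times)^3$ differ, so they must be divided out. This does not affect isomorphism classes.

Second, geometricity is tested over $\bar k$. For example, take $k=\mathbb R$, $V_i^*=\mathbb C$ and $w=\operatorname{Re}(\zeta_0\zeta_1\zeta_2\zeta_3)$. This tensor passes the test over $\mathbb R$ but not over $\mathbb C$, and $A(w)$ is not a quadric by Proposition 4 below.

### Previous work

Artin, Tate and Van den Bergh classified the graded algebras [ATV1], and Bondal and Polishchuk the quadratic $\mathbb Z$-algebras [BP]. The only proof of the cubic $\mathbb Z$-algebra theorem that I know is the one in [V]; later papers such as [OU, BR] quote it. That proof has two hard steps.

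- To prove regularity, it studies the section algebra of $C$ using tame line bundles. It then adapts [ATV1, Theorems 6.6 and 6.8] to find the relations of that algebra and to lift information along normal elements of degree four. For these proofs, [V, Theorems 5.5.5–5.5.7] refers the reader to [ATV1].
- To prove that the tensor of a quadric is geometric, it uses a Gröbner basis computation up to degree seven with twelve parameters, followed by semicontinuity [V, Lemma 5.3.3].

Iyudu and Shkarin gave Gröbner basis proofs for quadratic Sklyanin algebras [IS1]. They also classified graded cubic twisted potential algebras case by case, over algebraically closed fields of characteristic other than $2$ and $3$ [IS2]. These results do not cover the theorem, since a general quadric does not come from a cubic graded algebra [V, §5.6]. The recent work [CN] concerns quadratic algebras of three-periodic helices on smooth curves.

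### What is new

The theorem is Van den Bergh's, and the contribution here is the proof. The first hard step is replaced by the induction in Lemma 1, and the second by Proposition 4. The geometry that remains needs only $2\times2$ determinants, cohomology on $\mathbb P^1\times\mathbb P^1$ and Riemann–Roch. Section 6, which is not needed for the theorem, recovers the normal elements as a short corollary.

The constructions relating algebras, tensors and curves come from [ATV1, BP, V]. Proposition 5 follows [V, §5.2], and Lemma 7 is a version of [V, Lemma 5.4.9]; both are proved here. The syzygy in Lemma 1 has the shape found in resolutions of point modules in [ATV2]. There it is deduced from regularity, whereas we prove it first. No result of these papers is used below.

## 2. Geometric tensors give quadrics

We begin with a standard observation about presentations. Let $A=T/I$, with $I$ in degrees at least two. For $n>i$, the multiplication $V_i\otimes A_{i+1,n}\to A_{in}$ is onto, with kernel $I_{in}/V_iI_{i+1,n}$. Therefore:

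> **(P)** Subspaces $R_i\subset I_{i,i+3}$ generate $I$ if and only if, for all $i<n$, this kernel is the image of $R_iT_{i+3,n}$.

Now let $A=A(w)$. Choose a basis $\mathbf x=(x,y)$ of $V_i$ and a basis $\mathbf z=(z_1,z_2)^t$ of $V_{i+3}$. Write
$$w_i=\mathbf xM\mathbf z,\qquad M\in\operatorname{Mat}_2(V_{i+1}V_{i+2}).$$
The entries of $\mathbf xM$ span $R_i$, and those of $M\mathbf z$ span $R_{i+1}$. Left multiplication on columns therefore gives a complex

$$0\to P_{i+4}\xrightarrow{\ \mathbf z\ }P_{i+3}^2\xrightarrow{\ M\ }P_{i+1}^2\xrightarrow{\ \mathbf x\ }P_i\to S_i\to0. \tag{3}$$

Up to isomorphism it is independent of the bases. By (P), it is exact at $S_i$, $P_i$ and $P_{i+1}^2$.

The entries of $M$ are contractions of $w$ in the cyclically adjacent factors $V_{i+3}$ and $V_i$. So *$w$ is geometric exactly when, over $\bar k$, no entry of $M$ is zero, for any $i$ and any choice of bases.*

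For the rest of this section, let $w$ be geometric. Exactness can be checked after extending scalars, so we assume $k=\bar k$.

Call a nonzero relation $r\in R_i$ *triangular* if it is written as
$$r=xq+yuv,$$
where $x,y$ is a basis of $V_i$, $q\in V_{i+1}V_{i+2}$, $u\in V_{i+1}$ and $v\in V_{i+2}$.

**Every basis $x,y$ of $V_i$ occurs in a triangular relation.** The determinant of the $2\times2$ tensor $\lambda M_{21}+\mu M_{22}$ is a quadratic form in $(\lambda,\mu)$, so it has a nontrivial zero. After a change of $\mathbf z$, the nonzero entry $M_{21}$ is thus a product $uv$. The first entry of $\mathbf xM$ is then triangular.

**Every triangular relation has a triangular successor.** Given $r=xq+yuv$, choose $\mathbf z$ so that $r$ is the first entry of $\mathbf xM$. Then $uv=M_{21}$, so $u\ne0$ and $v\ne0$. Complete $u$ to a basis $u,u'$ of $V_{i+1}$ and write

$$M=\begin{pmatrix}q&*\\ uv&us+u't\end{pmatrix},\qquad s,t\in V_{i+2}. \tag{4}$$

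The second entry of $M\mathbf z$ is

$$r'=u\,(vz_1+sz_2)+u'\,t\,z_2\ \in R_{i+1}. \tag{5}$$

It is nonzero because $uv\neq0$, and it is again triangular.

**Lemma 1.** *Let $r=xq+yuv\in R_i$ be triangular. Suppose $a\in A_{i+1,n}$ and $b\in A_{i+2,n}$ satisfy $xa+yub=0$. Then $a=qc$ and $b=vc$ for some $c\in A_{i+3,n}$.*

*Proof.* We use induction on $n-i$, for all triangular relations at once. If $n-i\le1$, then $b=0$ and $a$ is a scalar, so $a=0$ and we take $c=0$.

In general, take $M$ as in (4). By exactness of (3) at $P_{i+1}^2$, there are $c_1,c_2\in A_{i+3,n}$ with
$$\binom{a}{ub}=M\binom{c_1}{c_2}.$$
The second row says
$$u\,(vc_1+sc_2-b)+u't\,c_2=0.$$
The induction hypothesis, applied to $r'\in R_{i+1}$, gives $d\in A_{i+4,n}$ with
$$vc_1+sc_2-b=(vz_1+sz_2)d,\qquad c_2=z_2d.$$
Put $c=c_1-z_1d$. These two equations give $b=vc$. Since $M\mathbf z=0$ in $A$, we also have
$$\binom a{ub}=M\left(\binom{c_1}{c_2}-\mathbf zd\right)=M\binom c0,$$
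so $a=qc$. ∎

**Lemma 2.** *If $0\ne x\in V_i$, $a\in A_{i+1,n}$ and $xa=0$, then $a=0$.*

*Proof.* Use induction on $n-i$, the case $n-i\le1$ being clear. Choose a triangular relation $xq+yuv$. Lemma 1 with $b=0$ gives $a=qc$ and $vc=0$. Since $0\ne v\in V_{i+2}$, induction gives $c=0$. ∎

**Proposition 3.** *If $w$ is geometric, then $A(w)$ is a quadric.*

*Proof.* Lemma 2 shows that (3) is exact at $P_{i+4}$. For exactness at $P_{i+3}^2$, take $M$ as in (4) and suppose $M(c_1,c_2)^t=0$. The second row says $u(vc_1+sc_2)+u'tc_2=0$. Lemma 1, applied to $r'$, gives $d$ with
$$c_2=z_2d,\qquad v(c_1-z_1d)=0.$$
By Lemma 2, $c_1=z_1d$. Thus (3) is exact. It is minimal because its matrices have entries of positive degree.

Consequently $\operatorname{Ext}^*(S_i,P_j)$ is the cohomology of

$$0\to A_{ji}\xrightarrow{\ \cdot\mathbf x\ }A_{j,i+1}^2\xrightarrow{\ \cdot M\ }A_{j,i+3}^2\xrightarrow{\ \cdot\mathbf z\ }A_{j,i+4}\to0, \tag{6}$$

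where the maps are right multiplications on rows. Reversing the factors of $w$ gives a geometric tensor whose algebra is the opposite of $A$, with indices negated. The complexes (6) are the homogeneous pieces of its complexes (3), with the simple module omitted. By what we have just proved, (6) is exact for $j\ne i+4$. For $j=i+4$, its only nonzero term is $k$. This is the Gorenstein condition. ∎

## 3. Every quadric arises in this way

**Proposition 4.** *If $w$ is not geometric, there is an $i$ such that $\dim A(w)_{i,i+4n}\ge2^n$ for all $n\ge1$.*

*Proof.* After extending scalars and rotating, we may assume $w_0=\mathbf xM\mathbf z$ with $M_{21}=0$. Let $\phi\in V_0^*$ and $\psi\in V_3^*$ be the coordinate functions of $y$ and $z_1$. Let $\Lambda\subset(V_1V_2)^*$ be the annihilator of $M_{11}$ and $M_{22}$, so that $\dim\Lambda\ge2$. For every $\lambda\in\Lambda$:

- $\phi\otimes\lambda$ kills $R_0$, since its values on $\mathbf xM$ are $\lambda(M_{21})$ and $\lambda(M_{22})$.
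- $\lambda\otimes\psi$ kills $R_1$, since its values on $M\mathbf z$ are $\lambda(M_{11})$ and $\lambda(M_{21})$.

Moreover, contraction with $\psi\otimes\phi$ in $V_3V_4$ kills $R_2$ and $R_3$. Indeed, it kills $w$, and these spaces consist of contractions of $w$ in other factors.

Hence, for all $\lambda_1,\dots,\lambda_n\in\Lambda$, the functional
$$(\phi\otimes\lambda_1\otimes\psi)\otimes\cdots\otimes(\phi\otimes\lambda_n\otimes\psi)$$
on $T_{0,4n}$ kills the ideal of relations. So $\Lambda^{\otimes n}$ embeds in the dual of $A(w)_{0,4n}$. ∎

**Proposition 5.** *Part 1 of the theorem holds.*

*Proof.* Let $A$ be a quadric. Put $V_i=A_{i,i+1}$ and $R_i=\ker(V_iV_{i+1}V_{i+2}\to A_{i,i+3})$. Write the maps in (1) as matrices $\mathbf x,M,\mathbf z$, as in (3). Exactness and (P) show that $\mathbf x$ is a basis of $V_i$, that the entries of $\mathbf xM$ form a basis of $R_i$, and that $A=T/(R_i)_i$.

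The complex (6) has one-dimensional cohomology for $j=i+4$. The Gorenstein condition therefore makes it exact whenever $j\ne i+4$. Taking $j=i+3$ shows that $\mathbf z$ is a basis of $V_{i+3}$. Taking $j=i+1$ shows that the rows of $M$ are linearly independent. So the entries of $M\mathbf z$, computed in $T$, form a basis of $R_{i+1}$.

Put $w_i=\mathbf xM\mathbf z\in T_{i,i+4}$. Contracting $w_i$ in its first factor and $w_{i+1}$ in its last factor gives isomorphisms

$$V_i^*\xrightarrow{\ \sim\ }R_{i+1}\xleftarrow{\ \sim\ }V_{i+4}^*. \tag{7}$$

Use these to identify $V_{i+4}$ with $V_i$. Then $w_{i+1}$ is the rotation of $w_i$, so $A\cong A(w_0)$. By (2) and Proposition 4, $w_0$ is geometric.

It remains to compare morphisms. Exactness of (1) in degree $i+4$ gives
$$kw_i=R_iV_{i+3}\cap V_iR_{i+1}.$$
An isomorphism of quadrics $A(w)\to A(w')$ is a family of isomorphisms $\alpha_i:V_i\to V_i'$ preserving the spaces $R_i$. It therefore preserves the lines $kw_i$. Thus $(\alpha_0,\dots,\alpha_3)$ is an isomorphism of quintuples, and (7) forces $\alpha_{i+4}$ to be a scalar multiple of $\alpha_i$. Conversely, every isomorphism of quintuples extends periodically. Up to rescaling, these operations are mutually inverse. ∎

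## 4. Tensors and quadruples

Put $X=\mathbb P_0\times\mathbb P_1\times\mathbb P_2$ and $Q=\mathbb P_0\times\mathbb P_1$. We now regard tensors as multihomogeneous forms in the commutative ring $\operatorname{Sym}(V_0\oplus V_1\oplus V_2)$.

A geometric tensor identifies $V_3^*$ with $R_0$. Conversely, a two-dimensional subspace $R\subset V_0V_1V_2$, which we call a *pencil*, defines a tensor with $V_3=R^*$. Let $\Gamma\subset X$ be the zero scheme of $R$. Geometric quintuples are then equivalent to pencils satisfying the following conditions over $\bar k$:

- **(G1)** No nonzero element of $R$ has a factor in $V_0$ or in $V_2$.
- **(G2)** $\Gamma$ contains no fibre of $X\to\mathbb P_0\times\mathbb P_1$ or of $X\to\mathbb P_1\times\mathbb P_2$.

Indeed, (G1) is geometricity for the pairs of factors $(3,0)$ and $(2,3)$, and (G2) is geometricity for $(0,1)$ and $(1,2)$.

Choose bases $f_1,f_2$ of $R$ and $x_2,y_2$ of $V_2$. Write
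$$(f_1,f_2)=(x_2,y_2)N,\qquad N\in\operatorname{Mat}_2(V_0V_1),\qquad \Delta=\det N.$$
Then $\Delta$ is a form of bidegree $(2,2)$ on $Q$. The fibres of $X\to Q$ contained in $\Gamma$ are those over the points where $N=0$.

**Lemma 6.** *Let $R$ be any pencil.*

1. *If $N$ vanishes nowhere, then $\Gamma\to Q$ is an isomorphism onto the zero scheme of $\Delta$. If in addition $\Delta\ne0$, then $R$ contains every $(1,1,1)$-form vanishing on $\Gamma$.*
2. *If $\Delta=0$ and (G1) holds, then $R=V_1h$ for some $h\in V_0V_2$ of rank two.*

*Proof.* (1) Locally on $Q$, some entry of $N$ is a unit. After a change of frames, $N=\operatorname{diag}(1,\Delta)$. Then $\Gamma$ is given by $\xi=\Delta\eta=0$, where $\xi,\eta$ are homogeneous coordinates on the fibres. This proves the first claim. If $\Delta\neq0$, the same local form shows that
$$0\to\mathcal O_Q(-1,-1)^2\xrightarrow{\ N\ }V_2\otimes\mathcal O_Q\to\mathcal O_\Gamma(0,0,1)\to0$$
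is exact. Twisting by $\mathcal O_Q(1,1)$ and taking sections gives the second claim.

(2) The forms $f_1,f_2$ are proportional over the fraction field of $\operatorname{Sym}(V_0\oplus V_1)$. Write $f_1/f_2=p_1/p_2$ in lowest terms. Then $f_j=p_jh$ for a form $h$. The $p_j$ are nonconstant and have the same bidegree, so they lie in $V_0$, $V_0V_1$ or $V_1$. The first case violates (G1). So does the second, since then $h\in V_2$. Thus $R=V_1h$, and (G1) forces $h$ to have rank two. ∎

For a divisor $C\subset Q$ of bidegree $(2,2)$, the sequence $0\to\mathcal O_Q(-2,-2)\to\mathcal O_Q\to\mathcal O_C\to0$ gives

$$\chi(\mathcal O_C)=0,\qquad H^0(\mathcal O_Q(m,n))\xrightarrow{\ \sim\ }H^0(\mathcal O_C(m,n))\quad\text{for }m,n\in\{0,1\}. \tag{8}$$

Both $\mathcal O_C(1,0)$ and $\mathcal O_C(0,1)$ have degree two.

Let $U$ be a quadruple that is linear or satisfies (a), and put $V_i=H^0(L_i)$. Then $C$ embeds in $X$. Let $R(U)\subset V_0V_1V_2$ be the space of forms vanishing on $C$.

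**Lemma 7.** *Suppose $U$ satisfies (a). Then (b) holds if and only if the space $R(U)$ satisfies (G1).*

*Proof.* The geometric components of a component of $C$ are conjugate, so each $L_j$ has equal degrees on them. We may therefore assume $k=\bar k$. Put $d_j(E)=\deg L_j|_E\ge0$, and let $\gamma$ be the equation of $C$ in $Q$. The components with $d_0(E)=0$ are the lines $E=\{x=0\}$ with $x\in V_0$ dividing $\gamma$. They have $d_1(E)=1$.

Fix $0\ne x\in V_0$. If $x\nmid\gamma$, multiplication by $x$ is injective on $\mathcal O_C$. If $\gamma=x\delta$, its kernel is the ideal generated by $\delta$. This ideal is isomorphic to $\mathcal O_Q(-1,-2)|_E=\mathcal O_E(-2)$, whether or not $x$ divides $\delta$. Since $V_1V_2=H^0(L_1L_2)$ by (8), in this case
$$\{q\in V_1V_2: xq\in R(U)\}\cong H^0\big(E,\mathcal O_E(d_2(E)-1)\big).$$
So some nonzero element of $R(U)$ has a factor in $V_0$ exactly when some component has $d_0(E)=0<d_2(E)$. By symmetry, (G1) says that $d_0$ and $d_2$ vanish on the same components.

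This last condition follows from (b). It also implies (b). If $m_E$ is the multiplicity of $E$, then
$$\sum_E m_Ed_0(E)=2=\sum_E m_Ed_2(E),$$
and the nonzero terms on the two sides are indexed by the same set. If that set has one element, both terms equal $2$. If it has two elements, all the terms equal $1$. ∎

### Proof of part 2

*From pencils to quadruples.* Let $R$ satisfy (G1) and (G2), and let $U=(\Gamma,L_0,L_1,L_2)$ be its quadruple. We claim that $U$ is linear or admissible, and that

$$H^0(L_i)=V_i,\qquad R(U)=R. \tag{9}$$

If $\Delta=0$, then $R=V_1h$ by Lemma 6(2). So $\Gamma=\{h=0\}$ is the product of $\mathbb P_1$ with the graph of an isomorphism $\mathbb P_0\cong\mathbb P_2$. Thus $U$ is linear and (9) holds.

Suppose $\Delta\ne0$. By Lemma 6(1), $\Gamma$ embeds as a $(2,2)$-divisor in $Q$. The same holds in $\mathbb P_1\times\mathbb P_2$, where the determinant is nonzero because $\Gamma$ is a curve. Now (8) and Lemma 6(1) give (9) and (a), and Lemma 7 gives (b). If $L_0\cong L_2$, then $h=x_0y_2-y_0x_2$ vanishes on $\Gamma$, for corresponding bases of $V_0$ and $V_2$. Then $R=V_1h$ by (9), so $\Gamma$ is a surface, a contradiction. This proves (c).

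*From quadruples to pencils.* The linear quadruple comes from a pencil $V_1h$ with $h$ of rank two, and this pencil satisfies (G1) and (G2).

Let $U$ be admissible. Tensor the sequence $0\to L_2^{-1}\to V_2\otimes\mathcal O_C\to L_2\to0$ with $L_0L_1$. By (8) and Riemann–Roch,
$$\dim R(U)=h^0(L_0L_1L_2^{-1})\ge\chi(L_0L_1L_2^{-1})=2.$$
Choose any pencil $R\subset R(U)$. It satisfies (G1) by Lemma 7, and $C\subset\Gamma$. If $\Delta=0$, then Lemma 6(2) gives $C\subset\{h=0\}$ with $h$ of rank two. This forces $L_0\cong L_2$, contrary to (c). Hence $\Delta\ne0$.

Let $\gamma$ be the equation of $C$ in $Q$. Near a point of $C$, choose a frame $\xi,\eta$ of $V_2\otimes\mathcal O_Q$ such that the surjection onto $L_2$ sends $\xi$ to zero and $\eta$ to a generator. Its kernel is generated by $\xi$ and $\gamma\eta$, and contains the columns of $N$. In this frame, therefore,
$$N=\operatorname{diag}(1,\gamma)\,N'$$
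for a matrix $N'$ of regular functions. So $\gamma$ divides $\Delta$. Both have bidegree $(2,2)$, so $\Delta$ is a nonzero constant multiple of $\gamma$, and $N'$ is invertible. Thus $N$ has rank one along $C$ and rank two elsewhere.

Lemma 6(1) now gives $\Gamma=C$ as schemes, and (G2) follows from (a). So $U$ is the quadruple of a geometric quintuple.

*Morphisms.* An isomorphism of pencils induces an isomorphism of their quadruples. By (9), an isomorphism of quadruples induces, on global sections, an isomorphism of pencils. These operations are mutually inverse, because the sections embed $\Gamma$ in $X$. ∎

## 5. Proof of part 3

Let $w$ be geometric, and let $\Gamma_i\subset\mathbb P_i\times\mathbb P_{i+1}\times\mathbb P_{i+2}$ be the zero scheme of $R_i$. Write $w_i=\mathbf xM\mathbf z$. Then $\Gamma_i$ is defined by $\mathbf xM$, and $\Gamma_{i+1}$ by $M\mathbf z$. Geometricity implies that $M$ vanishes nowhere on $\mathbb P_{i+1}\times\mathbb P_{i+2}$. By Lemma 6(1), both $\Gamma_i$ and $\Gamma_{i+1}$ project isomorphically onto $\{\det M=0\}$.

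This identifies every $\Gamma_i$ with $C=\Gamma_0$, compatibly with the maps to the $\mathbb P_j$. Let $L_j$ be the pullback to $C$ of $\mathcal O_{\mathbb P_j}(1)$. At every point of $C$, the matrix $M$ has rank one, and $\mathbf x$ and $\mathbf z$ are nonzero. The complex of vector bundles

$$0\to L_{i+3}^{-1}\xrightarrow{\ \mathbf z\ }\mathcal O_C^{\oplus2}\xrightarrow{\ M\ }(L_{i+1}L_{i+2})^{\oplus2}\xrightarrow{\ \mathbf x\ }L_iL_{i+1}L_{i+2}\to0 \tag{10}$$

is therefore exact on each fibre, and hence exact. Taking determinants gives $L_iL_{i+3}\cong L_{i+1}L_{i+2}$. So these are the line bundles in the statement.

Apply (9) to each rotation $w_i$. It shows that $V_i=H^0(L_i)$ and that $R_i$ is the stated kernel.

In the linear case, the $L_i$ alternate between $\mathcal O(1,0)$ and $\mathcal O(0,1)$. The map $A(w)_{ij}\to H^0(L_i\cdots L_{j-1})$ is onto, since its image contains every monomial. By (2), it is bijective. This completes the proof of the theorem. ∎

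## 6. Complement: the normal elements

The following statement is an intermediate step in the earlier proof [V, Theorem 5.5.6]. Here it is a consequence of the theorem.

**Corollary.** *Let $A$ be the quadric of an admissible quadruple, and put $B_{ij}=H^0(L_i\cdots L_{j-1})$ for $i\le j$. Then $A\to B$ is onto. Its kernel $J$ is generated, both as a left ideal and as a right ideal, by non-zero-divisors $g_i\in A_{i,i+4}$.*

*Proof.* We have $H^1(L_i)=0$, since $h^0(L_i)=2=\chi(L_i)$. For $j>i$, the bundle $L_i\cdots L_{j-1}$ is a quotient of a direct sum of copies of $L_i$. As $C$ is a curve, its $H^1$ also vanishes. Hence $\dim B_{ij}=2(j-i)$. By (8), (9) and (2), the map $A_{ij}\to B_{ij}$ is bijective for $j-i\le3$.

Twist (10) by $L_{i+3}\cdots L_{j-1}$ and take sections. This gives a complex
$$0\to B_{i+4,j}\to B_{i+3,j}^2\to B_{i+1,j}^2\to B_{ij}\to0.$$
By the vanishing of $H^1$, it is exact at $B_{ij}$ for $j-i\ge4$, and exact everywhere for $j-i\ge5$. The first fact shows that $A\to B$ is onto. By (2), it follows that $\dim J_{ij}=\dim A_{i,j-4}$. In particular, $J_{i,i+4}=kg_i$ for some $g_i\neq 0$.

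The second fact and the exactness of (3) show that the corresponding complex for $J$ is exact for $j-i\ge5$. Thus $J_{ij}=V_iJ_{i+1,j}$ in that range, and so $J_{ij}=A_{i,j-4}\,g_{j-4}$. By the dimension count, right multiplication by $g_{j-4}$ is injective. Reversing $w$ gives the statements on the other side. ∎
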